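\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}

\title{Rigid graphs in polyhedral normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise rigid graphs, in every dimension $d$, for almost every polyhedral norm whose facets are sufficiently small: a graph is minimally rigid if and only if it is an edge-disjoint union of $d$ spanning trees. The required facet size depends only on $d$, and the exceptional norms lie in a proper algebraic set which does not depend on the graph. The characterisation holds with probability tending to one for random $d$-dimensional subspaces of $\ell_\infty^N$ and quotients of $\ell_1^N$. It can also be imposed on any polyhedral norm by an arbitrarily small truncation with $O(d^6)$ new facets.
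\end{abstract}

\section{Introduction}

Place the vertices of a graph in a normed space $X$ and regard each edge as a bar of fixed length. The graph is \emph{rigid} in $X$ if this can be done, with the norm differentiable at every bar, so that the only continuous motions of the bars come from isometries of $X$. The central problem of the subject is to recognise rigid graphs combinatorially. On the line they are the connected graphs. In the Euclidean plane they were determined by Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}. In every other normed plane they are the graphs containing two edge-disjoint spanning trees. This was proved by Kitson and Power for $\ell_p$-norms \cite{KP}, by Kitson for polygonal norms \cite{Kitson}, and by Dewar in general \cite{Dewar}.

In higher dimensions, Dewar and Kitson \cite{DK} obtained characterisations for cylindrical spaces $X\oplus_\infty\R$ over a large class of planes $X$, and for one $4$-dimensional space. Partial results for $\ell_p^d$ appear in \cite{DKN}. These arguments rely on being able to perturb a placement until its rigidity matrix has maximal rank. For a polyhedral norm that is impossible: the rigidity matrix is locally constant, and its rows are built from a finite list of facets which has to serve graphs of every size. Polyhedral norms are accordingly excluded from \cite{DK}, where they are named as one of the settings awaiting a characterisation. It is known that $d$ edge-disjoint spanning trees are necessary for rigidity in dimension $d$ \cite{Kitson}. We know of no polyhedral norm with $d\geq3$ for which sufficiency has been established in the literature; see \cite[Section 6]{CK} and \cite[Section 2]{Dewar25}.

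In this article we prove sufficiency, in every dimension, for almost every polyhedral norm whose facets have diameter less than a constant $\delta(d)$ (Theorem \ref{t:main}). Here ``almost every'' can be measured by varying either the facets or the extreme points of the unit ball. The hypothesis on the facets describes an open dense set of norms, which contains a neighbourhood of the Euclidean norm. We do not settle the problem for all polyhedral norms. In particular, our results do not cover $\ell_\infty^d$ for $d\geq 3$.

In Section \ref{s:frameworks} we describe frameworks in polyhedral spaces and prove three lemmas. The first splits a sparse graph into a core and a layer of bounded degree. The second attaches a vertex to the core along linearly independent facets. The third shows that a bounded supply of facets is enough to keep a determinant from vanishing. In Section \ref{s:rigidity} these are combined to convert an abstract rigidity matrix of full rank, one vertex at a time, into the rigidity matrix of a placement (Theorem \ref{t:realise}), and the characterisation follows. As in the key lemma of \cite{DK}, the placement is built on a succession of widely separated scales. Section \ref{s:examples} gives examples of spaces and graphs. Section \ref{s:related} treats frameworks with additional linear constraints and explains why the maximum norm needs a different idea.

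\section{Frameworks in polyhedral normed spaces}\label{s:frameworks}

Throughout, $d\geq2$ and all graphs are finite and simple. A graph is \emph{$(d,\ell)$-sparse} if $|E(H)|\leq d|V(H)|-\ell$ for each non-empty subgraph $H$. It is \emph{$(d,\ell)$-tight} if in addition equality holds for the whole graph. We need only $\ell=0$ and $\ell=d$.

\subsection{Polyhedral normed spaces}

A normed space $X=(\R^d,\|\cdot\|)$ is \emph{polyhedral} if its unit ball $B_X$ is a polytope. Each facet of $B_X$ has the form $\{x\in B_X:f(x)=1\}$ for a unique $f\in X^*$. We write $F$ for the set of these functionals, so that $F=-F$ and $\|x\|=\max_{f\in F}f(x)$. For $x\neq0$ and $y\in X$ put
\[
F(x)=\{f\in F: f(x)=\|x\|\},\qquad
F(x;y)=\Big\{f\in F(x): f(y)=\max_{g\in F(x)}g(y)\Big\}.
\]
Since $F$ is finite,
\begin{equation}\label{e:local}
F(x+\epsilon y)=F(x;y)\quad\text{for all sufficiently small }\epsilon>0.
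\end{equation}
For fixed $x$, the set $F(x;y)$ is a singleton for all $y$ outside a finite union of hyperplanes. It is locally constant in $y$ wherever it is a singleton.

A \emph{corner} of $X$ is a positive multiple of an extreme point of $B_X$. If $z$ is a corner then $F(z)$ is the set of extreme points of a facet of the dual ball.

\begin{example}
Let $a=(a_1,\dots,a_N)$ be a spanning sequence in $\R^d$. Let $X_\infty(a)$ be $\R^d$ with the norm $\max_k|a_k\cdot x|$, and let $X_1(a)$ be $\R^d$ with unit ball $\conv\{\pm a_1,\dots,\pm a_N\}$. These spaces are dual to one another. The first is isometric to a subspace of $\ell_\infty^N$ and the second to a quotient of $\ell_1^N$. Every polyhedral space can be written in either form.
\end{example}

The \emph{mesh} of a normed space is the greatest length, measured in its own norm, of a line segment in its unit sphere. For a polyhedral space this is the greatest diameter of a facet.

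\begin{remark}\label{r:mesh}
For each $\delta>0$, the norms on $\R^d$ with mesh less than $\delta$ form an open dense set in the topology of locally uniform convergence. Indeed, if a convergent sequence of unit spheres contains segments of length at least $\delta$, then so does its limit. Strictly convex norms have mesh $0$ and are dense.
\end{remark}

\subsection{Well-positioned frameworks}

Let $G=(V,E)$ be a graph with an arbitrary orientation of its edges. A \emph{labelling} of $G$ is a family $\phi=(\phi_e)_{e\in E}$ of arbitrary functionals in $X^*$. It determines a linear map
\[
R(G,\phi):X^V\to\R^E,\qquad u\mapsto\big(\phi_{vw}(u_v-u_w)\big)_{vw\in E}.
\]
A \emph{placement} of $G$ is a vector $p\in X^V$ with $p_v\neq p_w$ for each edge $vw$. The framework $(G,p)$ is \emph{well-positioned} if each set $F(p_v-p_w)$, $vw\in E$, has a single element $\phi^p_{vw}$. Its \emph{rigidity matrix} is then $R(G,p)=R(G,\phi^p)$. The well-positioned placements form a dense open set on which $\phi^p$ is locally constant. Reversing an edge changes only the sign of its label.

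\begin{theorem}[Kitson {\cite[Section 2]{Kitson}}]\label{t:kitson}
The following statements are equivalent for a well-positioned framework $(G,p)$ in a $d$-dimensional polyhedral space.
\begin{enumerate}[(i)]
\item Every continuous motion of $p$ that preserves the edge lengths is initially a translation.
\item $\rank R(G,p)=d|V|-d$.
\end{enumerate}
\end{theorem}

A graph is \emph{rigid} in $X$ if it has a well-positioned placement satisfying these conditions. It is \emph{independent} in $X$ if it has a well-positioned placement whose rigidity matrix has linearly independent rows. It is \emph{minimally rigid} in $X$ if a single placement has both properties.

\subsection{Key lemmas}

Put $\Delta=2d(d+1)$.

\begin{lemma}\label{l:core}
Let $G=(V,E)$ be a non-empty $(d,0)$-sparse graph. There is a proper subset $C$ of $V$, possibly empty, such that each vertex outside $C$ has degree at most $\Delta$ and has at most $d$ neighbours in $C$.
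\end{lemma}

\begin{proof}
Let $C_0$ be the set of vertices of degree greater than $\Delta$. Then $(\Delta+1)|C_0|\leq2d|V|$, and so $(d+1)|C_0|<|V|$. Starting from $C_0$, repeatedly adjoin a vertex with at least $d+1$ neighbours in the current set, until there is no such vertex. Let $C$ be the resulting set and let $j=|C\setminus C_0|$. Counting the edges within $C$ gives $(d+1)j\leq d(|C_0|+j)$. Thus $j\leq d|C_0|$ and $|C|\leq(d+1)|C_0|<|V|$.
\end{proof}

The next lemma says that a point far out in the direction of a corner can be made to see $d$ given points through linearly independent facets. The proof uses the coherent mixed subdivisions of Huber and Sturmfels \cite{HS}.

\begin{lemma}\label{l:corner}
Let $z$ be a corner of a $d$-dimensional polyhedral space $X$ and let $t\leq d$. For all $(q_1,\dots,q_t)$ in a dense open subset of $X^t$, there is a non-empty open set of $y\in X$ for which
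\[
F(z;y-q_1),\ \dots,\ F(z;y-q_t)
\]
are singletons whose $t$ elements are linearly independent.
\end{lemma}

\begin{proof}
The condition on $(q_1,\dots,q_t,y)$ is open. It therefore suffices to find one suitable $y$ for each tuple in a dense set, and to do so when $t=d$. Put $k=d-1$ and $Q=\conv F(z)$. This is a $k$-dimensional polytope parallel to $z^\perp=\{f:f(z)=0\}$. Let $Q(y)=\conv F(z;y)$ be the face on which evaluation at $y$ is maximal.

Consider a tuple of faces $Q_1,\dots,Q_k$ whose parallel linear spaces $L_1,\dots,L_k$ do not form a direct sum. Fix $g_j\in L_j$, not all zero, with $\sum_jg_j=0$. If $Q_j=Q(y-q_j)$ for all $j$, then $g_j(y-q_j)=0$ for all $j$, and hence $\sum_jg_j(q_j)=0$. Choose $(q_1,\dots,q_k)$ outside the finitely many hyperplanes that arise in this way. Then, for every $y$, the spaces parallel to $Q(y-q_1),\dots,Q(y-q_k)$ form a direct sum.

Let $\lambda_1,\dots,\lambda_k>0$. As $y$ varies, the polytopes $\sum_j\lambda_jQ(y-q_j)$ form a subdivision of $(\sum_j\lambda_j)Q$. Indeed, they are the projections of the lower faces of $\sum_j\lambda_j\{(f,f(q_j)):f\in Q\}$. Since the sums are direct, a $k$-dimensional cell $\sum_j\lambda_jQ_j$ has volume a positive constant times $\prod_j\lambda_j^{\dim Q_j}$. These volumes add up to $(\sum_j\lambda_j)^k\vol Q$, in which the monomial $\lambda_1\cdots\lambda_k$ occurs. Hence there is $y_0$ such that each $Q(y_0-q_j)$, $j\leq k$, is a segment $[f_j,f_j']$. The differences $f_j'-f_j$ form a basis of $z^\perp$.

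For a dense set of $q_d$, the face $Q(y_0-q_d)$ is a single point $f_d$. Since $f_d(z)\neq0$,
\[
\det(f_1'-f_1,\dots,f_k'-f_k,f_d)\neq0.
\]
By multilinearity we can choose $h_j\in\{f_j,f_j'\}$ so that $h_1,\dots,h_k,f_d$ are linearly independent. As the differences are linearly independent, there is $w\in X$ such that, for each $j\leq k$, evaluation at $w$ is larger at $h_j$ than at the other end of the segment. The point $y=y_0+\epsilon w$ has the required property for small $\epsilon>0$.
\end{proof}

Put $n=10d^3$ and let $1\leq m\leq3d$. A tuple $B=(B_1,\dots,B_m)$ of linear maps $X^*\to\R^m$ defines a polynomial
\[
D_B(f_1,\dots,f_m)=\det(B_1f_1,\dots,B_mf_m).
\]
An $n\times m$ array of functionals is a \emph{test array} if every non-zero polynomial of the form $D_B$ is non-zero on at least one of its rows. The following dimension count goes back to Heintz and Schnorr \cite{HeSc}.

\begin{lemma}\label{l:test}
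For each $1\leq m\leq3d$ there is a non-zero polynomial $P_m$ on the space of $n\times m$ arrays such that every array $g$ with $P_m(g)\neq0$ is a test array.
\end{lemma}

\begin{proof}
Consider the semialgebraic set of pairs $(B,g)$ such that $D_B$ is not the zero polynomial but vanishes on every row of $g$. The tuples $B$ form a space of dimension $dm^2\leq9d^3<n$. For each $B$, the corresponding arrays form a set of dimension at most $n(dm-1)$. The set of pairs thus has dimension less than $ndm$, and so does its projection to the $ndm$-dimensional space of arrays. A semialgebraic set has the same dimension as its Zariski closure \cite[Section 2.8]{BCR}, so some non-zero polynomial vanishes on this projection.
\end{proof}

\section{Rigidity in polyhedral normed spaces}\label{s:rigidity}

We first isolate a finite condition on the unit ball which is sufficient for all graphs at once. We then show that this condition is almost always met when the mesh is small.

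\subsection{Universal configurations}

Put $r=16d^3$. A \emph{configuration} in $X$ is a sequence of distinct corners $z_1,\dots,z_r$. We always set $z_0=0$.

\begin{definition}\label{d:universal}
Let $0\leq t\leq d$ and $0\leq s\leq2d$, with $m=t+s\geq1$. Let $i_1,\dots,i_n,j_1,\dots,j_s$ be distinct elements of $\{1,\dots,r\}$. Form an $n\times m$ array whose $k$th row consists of $t$ linearly independent members of $F(z_{i_k})$, followed by one member of each of
\[
F(z_{i_k}-z_{j_1}),\ \dots,\ F(z_{i_k}-z_{j_s}).
\]
Any array obtained in this way is called \emph{admissible}. The configuration is \emph{universal} if every admissible array is a test array.
\end{definition}

The following realisation theorem is the main step. Allowing arbitrary linear maps $A_e$ is what makes the induction possible.

\begin{theorem}\label{t:realise}
Let $X$ be a $d$-dimensional polyhedral space with a universal configuration, and let $G=(V,E)$ be a $(d,0)$-sparse graph. Let $Y$ be a real vector space, and for each $e\in E$ let $A_e:X^*\to Y$ be a linear map. The following statements are equivalent.
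\begin{enumerate}[(i)]
\item There is a labelling $\phi$ for which the vectors $A_e\phi_e$, $e\in E$, are linearly independent.
\item There is a well-positioned placement $p$ for which the vectors $A_e\phi^p_e$, $e\in E$, are linearly independent.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). For the converse we use induction on $|V|$, the empty graph being trivial. Call a labelling \emph{good} if it has the property in (i). Changing signs of labels does not affect goodness, so we may orient the edges as we please. Let $\phi$ be good, let $C$ be given by Lemma \ref{l:core}, and put $U=V\setminus C$. We will modify $\phi$ in stages, keeping it good, until it is induced by a placement.

\medskip\noindent\emph{Placing the core.}
Apply the induction hypothesis to $G[C]$, replacing $Y$ by its quotient by the span of the vectors $A_e\phi_e$ with $e\notin E(G[C])$. This gives a well-positioned placement $q$ of $G[C]$ such that $\phi$ remains good when its labels on $G[C]$ are replaced by $\phi^q$. Make this replacement.

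A small perturbation of $q$ does not change $\phi^q$. We may therefore assume that, for every $v\in U$ and every $i\in\{1,\dots,r\}$, the positions of the neighbours of $v$ in $C$ lie in the dense open set that Lemma \ref{l:corner} provides for $z_i$. For $c\in C$ put $\sigma(c)=0$ and $y_c=q_c$.

\medskip\noindent\emph{Ordering the remaining vertices.}
Every non-empty subgraph of $G$ has a vertex of degree at most $2d$. We can thus order $U$ so that each vertex has at most $2d$ earlier neighbours in $U$. Orient each edge within $U$ towards its earlier end, and each edge between $U$ and $C$ towards $C$.

Say that two vertices of $U$ are \emph{linked} if they are adjacent, or if both precede a common neighbour in $U$. The number of earlier vertices linked to a given vertex is at most
\[
2d+(2d-1)\Delta\leq 2d\Delta\leq6d^3.
\]
We now choose, for each $v\in U$ in order, a \emph{site} $\sigma(v)\in\{1,\dots,r\}$, an \emph{offset} $y_v\in X$, and new labels for the edges directed out of $v$. We require that:
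\begin{enumerate}[(a)]
\item no earlier vertex linked to $v$ has site $\sigma(v)$;
\item $F(z_{\sigma(v)}-z_{\sigma(w)};\,y_v-y_w)=\{\phi_{vw}\}$ for each edge $vw$ directed out of $v$;
\item the new labelling is good.
\end{enumerate}

\medskip\noindent\emph{Placing one vertex.}
Let $c_1,\dots,c_t$ be the neighbours of $v$ in $C$, and let $w_1,\dots,w_s$ be its earlier neighbours in $U$. Then $t\leq d$ and $s\leq2d$. The vertices $w_l$ are pairwise linked, so their sites $j_l=\sigma(w_l)$ are distinct. Since $r-6d^3=n$, there are $n$ distinct sites $i_1,\dots,i_n$ permitted by (a), and none of these is among the $j_l$. If $m=t+s$ is zero, take any of them and any offset. Otherwise write $e_1,\dots,e_m$ for the edges $vc_1,\dots,vc_t,vw_1,\dots,vw_s$.

For each $k\leq n$, Lemma \ref{l:corner} gives a non-empty open set of $y$ such that the sets $F(z_{i_k};y-y_{c_l})$, $l\leq t$, are singletons with linearly independent elements. Choose a point $y^{(k)}$ of this open set for which the sets $F(z_{i_k}-z_{j_l};y^{(k)}-y_{w_l})$, $l\leq s$, are singletons as well. Let $g_{k1},\dots,g_{km}$ be the elements of these $m$ singletons, in order. The array $(g_{kl})$ is admissible, and hence is a test array.

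Let $Y_0$ be the span of the vectors $A_e\phi_e$ with $e\notin\{e_1,\dots,e_m\}$. Since $\phi$ is good, there is a linear map $\pi:Y\to\R^m$ which vanishes on $Y_0$ and sends $A_{e_1}\phi_{e_1},\dots,A_{e_m}\phi_{e_m}$ to a basis. Put $B_l=\pi A_{e_l}$. Then $D_B$ is not the zero polynomial, so $D_B(g_{k1},\dots,g_{km})\neq0$ for some $k$. For this $k$, the vectors $A_{e_l}g_{kl}$, $l\leq m$, are linearly independent modulo $Y_0$. Set $\sigma(v)=i_k$ and $y_v=y^{(k)}$, and give $e_l$ the label $g_{kl}$. Then (a), (b) and (c) hold. These labels are not altered at any later stage.

\medskip\noindent\emph{The placement.}
When all of $U$ has been treated, define
\[
p_v=z_{\sigma(v)}+\epsilon y_v\qquad(v\in V).
\]
On $C$ we have $p=\epsilon q$, which induces the labels $\phi^q$. The ends of any other edge have different sites. By (b) and \eqref{e:local}, for small $\epsilon>0$ each such edge $vw$ satisfies $F(p_v-p_w)=\{\phi_{vw}\}$. Thus $p$ is well-positioned, and $\phi^p$ is the final labelling, which is good.
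\end{proof}

\subsection{Graph rigidity in polyhedral spaces}

\begin{theorem}[Nash-Williams \cite{NW}]\label{t:nw}
A graph is $(d,d)$-sparse if and only if its edge set can be partitioned into $d$ forests. In particular, it is $(d,d)$-tight if and only if it is an edge-disjoint union of $d$ spanning trees.
\end{theorem}

\begin{theorem}\label{t:char}
Let $X$ be a $d$-dimensional polyhedral space with a universal configuration, and let $G=(V,E)$ be a graph. The maximum rank of $R(G,p)$ over well-positioned placements equals the maximum number of edges in a union of $d$ forests of $G$. Consequently:
\begin{enumerate}[(a)]
\item $G$ is independent in $X$ if and only if it is $(d,d)$-sparse;
\item $G$ is minimally rigid in $X$ if and only if it is $(d,d)$-tight;
\item $G$ is rigid in $X$ if and only if it contains $d$ edge-disjoint spanning trees.
\end{enumerate}
\end{theorem}

\begin{proof}
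The rows belonging to a subgraph $H$ involve only the vertices of $H$ and annihilate constant vectors. They therefore have rank at most $d|V(H)|-d$. Hence any linearly independent set of rows corresponds to a $(d,d)$-sparse subgraph, which is a union of $d$ forests by Theorem \ref{t:nw}.

Conversely, let $H$ be a spanning subgraph of $G$ which is an edge-disjoint union of forests $T_1,\dots,T_d$. Choose a basis $b_1,\dots,b_d$ of $X^*$ and give each edge of $T_i$ the label $b_i$. For this labelling $\phi$, the matrix $R(H,\phi)$ is the direct sum of the oriented incidence matrices of the forests, so its rows are linearly independent. Apply Theorem \ref{t:realise} to $H$, with $Y=(X^V)^*$ and
\[
(A_{vw}f)(u)=f(u_v-u_w).
\]
We obtain a well-positioned placement $p$ of $H$ with $\rank R(H,p)=|E(H)|$. After a small perturbation, $p$ is well-positioned for $G$ and induces the same labels on $H$. This proves the rank formula, and (a)--(c) follow from Theorems \ref{t:kitson} and \ref{t:nw}.
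\end{proof}

It remains to find universal configurations. For $y\neq0$, let $\Sigma(y)$ be the union of the facets of $B_X$ which contain $y/\|y\|$. A configuration is \emph{scattered} if the sets
\[
\Sigma_{ij}=\Sigma(z_j-z_i)\cup\Sigma(z_i-z_j),\qquad 0\leq i<j\leq r,
\]
are pairwise disjoint.

\begin{lemma}\label{l:scattered}
There is $\delta(d)>0$ such that every $d$-dimensional polyhedral space with mesh less than $\delta(d)$ has a scattered configuration.
\end{lemma}

\begin{proof}
Since $d\geq2$, we can fix points $x_0=0,x_1,\dots,x_r\in\R^d$ whose differences $x_j-x_i$, $i<j$, are non-zero and pairwise non-parallel. Let $X$ have mesh less than $\delta<d^{-1/2}$. By John's theorem we may assume that $|x|\leq\|x\|\leq\sqrt d\,|x|$, where $|\cdot|$ is the Euclidean norm.

Each point of $\Sigma(y)$ is within Euclidean distance $\delta$ of $y/\|y\|$, a vector of Euclidean length at least $d^{-1/2}$. It therefore makes an angle of at most $\arcsin(\delta\sqrt d)$ with $y$. For $i\geq1$, choose an extreme point of $B_X$ in $\Sigma(x_i)$, and let $z_i$ be its positive multiple with $|z_i|=|x_i|$. As $\delta\to0$ we have $z_i\to x_i$, uniformly in $X$. Hence the directions of all points of $\Sigma_{ij}$ tend uniformly to those of $\pm(x_j-x_i)$. For $\delta$ small enough, depending only on $d$, the $z_i$ are distinct and the sets $\Sigma_{ij}$ are pairwise disjoint.
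\end{proof}

\begin{lemma}\label{l:generic}
For each $N\geq d$ there is a proper algebraic subset $Z_{d,N}$ of $(\R^d)^N$ with the following property. If $a\notin Z_{d,N}$, then $a$ spans $\R^d$ and every scattered configuration in $X_\infty(a)$ or $X_1(a)$ is universal.
\end{lemma}

\begin{proof}
Let $a$ be spanning, and let $g$ be an admissible array with $m$ columns for a scattered configuration in one of the two spaces. In the notation of Definition \ref{d:universal}, divide the entries of $g$ into \emph{blocks}, one for each pair $\{i_k,0\}$ and one for each pair $\{i_k,j_l\}$. These pairs are distinct, so the facets in different blocks lie in different sets $\Sigma_{ij}$. The entries of each block are linearly independent.

We claim that $g=\Psi(a)$, where $\Psi$ is a rational map which is defined at $a$, belongs to a finite list depending only on $d$ and $N$, and has an image with non-empty interior.

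In $X_\infty(a)$, each entry of $g$ is $\pm a_k$ for some $k$. No two entries agree up to sign, so the indices $k$ are distinct. Thus $\Psi$ can be taken to be a signed coordinate projection.

In $X_1(a)$, for each entry $f$ choose $d$ linearly independent extreme points $\pm a_k$ on its facet. Solving the $d$ equations $f(\pm a_k)=1$ expresses $f$ as a rational function of $a$, and this defines $\Psi$. Since the sets $\Sigma_{ij}$ are symmetric and disjoint, different blocks use disjoint sets of indices $k$. Apply an invertible linear map $T$ to the vectors $a_k$ used by one block. This replaces each entry $f$ of that block by $f\circ T^{-1}$, and leaves the other blocks unchanged. The general linear group is transitive on linearly independent tuples of a given length. Hence the image of $\Psi$ contains every array whose blocks are linearly independent. This proves the claim.

For every map $\Psi$ in the list whose image has non-empty interior, $P_m\circ\Psi$ is a non-zero rational function. Let $Z_{d,N}$ be the union of the zero sets of the numerators of these finitely many functions, together with the set of non-spanning sequences. If $a\notin Z_{d,N}$, then $P_m(g)\neq0$ for every admissible array $g$, and Lemma \ref{l:test} applies.
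\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
For each $d\geq2$ there are a constant $\delta(d)>0$ and proper algebraic subsets $Z_{d,N}\subset(\R^d)^N$, $N\geq d$, with the following property. Let $a\notin Z_{d,N}$, let $X$ be either $X_\infty(a)$ or $X_1(a)$, and suppose that every facet of $B_X$ has diameter less than $\delta(d)$. Then the following statements are equivalent for every graph $G$.
\begin{enumerate}[(i)]
\item $G$ is minimally rigid in $X$.
\item $G$ is $(d,d)$-tight.
\item $G$ is an edge-disjoint union of $d$ spanning trees.
\end{enumerate}
Moreover, $G$ is independent in $X$ if and only if it is $(d,d)$-sparse, and $G$ is rigid in $X$ if and only if it contains $d$ edge-disjoint spanning trees.
\end{theorem}

\begin{proof}
By Lemmas \ref{l:scattered} and \ref{l:generic}, $X$ has a universal configuration. Now apply Theorems \ref{t:char} and \ref{t:nw}.
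\end{proof}

The set $Z_{d,N}$ is closed and has measure zero, so its complement contains a dense set of rational points. For the spaces in Theorem \ref{t:main}, rigidity and independence of a graph can be decided in polynomial time by the pebble game \cite{LS}.

\section{Examples}\label{s:examples}

\subsection{Random polyhedral spaces}

\begin{corollary}
Fix $d\geq2$ and let $a_1,a_2,\dots$ be independent standard Gaussian vectors in $\R^d$. Almost surely, for all sufficiently large $N$, the conclusions of Theorem \ref{t:main} hold in both $X_\infty(a_1,\dots,a_N)$ and $X_1(a_1,\dots,a_N)$. In particular, they hold in a uniformly random $d$-dimensional subspace of $\ell_\infty^N$, and in its dual, with probability tending to one.
\end{corollary}

\begin{proof}
By the strong law for Gaussian maxima, almost surely
\[
(2\log N)^{-1/2}\max_{k\leq N}|a_k\cdot x|\to|x|
\]
for every rational $x$. By convexity the convergence is locally uniform on $\R^d$. Thus, after rescaling, both sequences of norms converge to the Euclidean norm. Mesh is unaffected by rescaling, so by Remark \ref{r:mesh} both meshes are eventually less than $\delta(d)$. Almost surely $(a_1,\dots,a_N)\notin Z_{d,N}$ for every $N\geq d$, and Theorem \ref{t:main} applies. Finally, the subspace $\{(a_k\cdot x)_{k\leq N}:x\in\R^d\}$ of $\R^N$ is uniformly distributed.
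\end{proof}

\subsection{Truncations}

A universal configuration involves only a small part of the unit sphere, and the rest of the sphere can be arbitrary.

\begin{corollary}\label{c:truncate}
Let $\|\cdot\|_0$ be any polyhedral norm on $\R^d$ and let $\epsilon>0$. There are $N\leq132d^6$ functionals $g_1,\dots,g_N$, with rational coordinates, such that the norm
\[
\|x\|=\max\{\|x\|_0,|g_1(x)|,\dots,|g_N(x)|\}
\]
satisfies $\|x\|\leq(1+\epsilon)\|x\|_0$ and has a universal configuration. In particular, the conclusions of Theorem \ref{t:char} hold for this norm.
\end{corollary}

\begin{proof}
Choose a point $x_*$ and a functional $f$ with $\|x_*\|_0=f(x_*)=\|f\|_0^*=1$. Choose an inner product, with norm $|\cdot|$, for which $x_*\perp\ker f$ and $|x_*|=1+\epsilon/2$. For $x\neq0$ put $h_x=\langle x,\cdot\rangle/|x|$, so that $h_{x_*}=(1+\epsilon/2)f$. There is an open cone $\Omega$ containing $x_*$ on which $|x|>\|x\|_0$ and $\|h_x\|_0^*<1+\epsilon$.

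Put $x_0=0$. Choose $x_i$ close to $ix_*$, for $1\leq i\leq r$, so that the differences $x_j-x_i$, $i<j$, lie in $\Omega$ and are pairwise non-parallel. To each pair $1\leq i<j\leq r$ attach the functional $h_{x_j-x_i}$. To each pair $(0,j)$ attach $d$ linearly independent functionals which are close to $h_{x_j}$ and take the value $|x_j|$ at $x_j$. This gives
\[
N=\binom r2+rd\leq132d^6
\]
functionals $g_k$, each with $\|g_k\|_0^*<1+\epsilon$.

By the strict Cauchy--Schwarz inequality, the maximum defining $\|x_j-x_i\|$ is attained exactly by the functionals attached to the pair $(i,j)$. In particular each $x_j$, $j\geq1$, is a corner. All of this persists when the $g_k$ are slightly perturbed, provided $x_j$ is replaced by the point $z_j$ at which its $d$ functionals take the value $|x_j|$. The entries of an admissible array are then of the form $\pm g_k$, with distinct indices $k$. By Lemma \ref{l:test}, the configuration is universal for all perturbations outside a proper algebraic set. Choose a rational one.
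\end{proof}

Starting from the cube, we obtain rational polytopes with $O(d^6)$ facets for which rigid graphs are completely characterised.

\subsection{Connectivity and triangulations}

\begin{corollary}
Let $X$ be a $d$-dimensional polyhedral space with a universal configuration.
\begin{enumerate}[(a)]
\item Every $2d$-edge-connected graph is rigid in $X$.
\item If $d=3$, then every triangulation of the projective plane is minimally rigid in $X$. So is every simple graph obtained by adding three edges to a triangulation of the sphere.
\end{enumerate}
\end{corollary}

\begin{proof}
A $2d$-edge-connected graph contains $d$ edge-disjoint spanning trees \cite{Kundu}. The graphs in (b) are $(3,3)$-tight by Euler's formula. Apply Theorem \ref{t:char}.
\end{proof}

The analogues of these statements for $3$-dimensional cylindrical spaces over a class of non-Euclidean planes are proved in \cite[Section 4]{DK}.

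\section{Related work}\label{s:related}

\subsection{Frameworks with linear constraints}

Pinning joints, confining them to lines or planes, and welding groups of them together all restrict the velocities to a linear subspace $W$ of $X^V$. Theorem \ref{t:realise} handles every such restriction. We use Rado's theorem \cite{Rado}: a finite family of subspaces of a vector space has linearly independent representatives if and only if every $k$ of them span a space of dimension at least $k$.

\begin{corollary}
Let $X$ be a polyhedral space with a universal configuration, let $G=(V,E)$ be a graph and let $W$ be a subspace of $X^V$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item There is a well-positioned placement $p$ such that $R(G,p)$ maps $W$ onto $\R^E$.
\item $\dim\{(u_v-u_w)_{vw\in E'}:u\in W\}\geq|E'|$ for every $E'\subseteq E$.
\end{enumerate}
\end{corollary}

\begin{proof}
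Define $A_{vw}:X^*\to W^*$ by $(A_{vw}f)(u)=f(u_v-u_w)$. The dimension in (ii) is that of $\sum_{e\in E'}A_e(X^*)$. By Rado's theorem, (ii) holds if and only if some labelling makes the vectors $A_e\phi_e$ linearly independent. So (i) implies (ii). Conversely, (ii) implies that $G$ is $(d,d)$-sparse, and Theorem \ref{t:realise} gives (i).
\end{proof}

\subsection{The maximum norm}

It is natural to ask whether Theorem \ref{t:char} holds in every polyhedral space. We have not resolved this, even for $\ell_\infty^3$, which is part of the problem posed in \cite[Section 6]{CK}. The following example shows that a proof cannot go through Theorem \ref{t:realise} as it stands.

\begin{example}
Let $X=\ell_\infty^3$, with standard basis $b_1,b_2,b_3$. Colour the three perfect matchings of $K_4$ with the colours $c(e)\in\{1,2,3\}$. Let $Y=\R^E$, and let $A_ef$ be $f(b_{c(e)})$ times the unit vector indexed by $e$. Statement (i) of Theorem \ref{t:realise} holds. Statement (ii) asks for a placement in which each edge $e$ attains its length in the coordinate $c(e)$ and in no other.

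Suppose there is such a placement. Take the matching of greatest total length, and let $\xi$ be the coordinate given by its colour. Name the vertices so that its edges have lengths $\xi_1-\xi_2$ and $\xi_3-\xi_4$. Their sum equals $(\xi_1-\xi_4)+(\xi_3-\xi_2)$, which is strictly less than the total length of the matching $\{14,23\}$. This is a contradiction.
\end{example}

An argument for the maximum norm will therefore have to use the freedom to choose between the different tree decompositions of a graph.

\end{document}
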